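\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\h}{\tfrac12}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\allowdisplaybreaks
\begin{center}{\Large\bf Matrix superpotentials with moving poles}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the shape invariant $n\times n$ superpotentials $W=kQ+P+O(1/k)$ which are rational in the variable parameter $k$ and have only apparent poles. They correspond bijectively to the simple solutions of four algebraic matrix equations of ADHM type, and are given by one explicit formula. Among Hermitian superpotentials with $\det Q'\not\equiv0$ these are exactly the ones whose energies are polynomial in the quantum number. For generic trigonometric or hyperbolic $Q$ and $P$ there are no other rational superpotentials at all.

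For such generic $Q$ and $P$ we find solutions labelled by $n^2$-tuples of partitions. We also construct, for every $n\ge2$, infinitely many irreducible, smooth, Hermitian shape invariant potentials on the line which are not Darboux transforms of any potential generated by a Hermitian superpotential $kQ+P+R/k$.
\end{abstract}

\section{Introduction}

Supersymmetric quantum mechanics \cite{Witten} gives the energy levels of a Schr\"odinger equation by algebra alone when the potential is shape invariant \cite{Gen}, that is, when its superpartner differs from it by a shift of a parameter $k$ and an additive constant. The traditional list of scalar potentials with this property goes back to Infeld and Hull \cite{IH}; see also \cite{Khare,BGM}. It was enlarged by Quesne \cite{Que} and by Odake and Sasaki \cite{OS}. Their superpotentials are rational in $k$, with poles that move with $x$. All of them are Darboux transforms of the traditional ones. The corresponding statement for exceptional orthogonal polynomials is a theorem \cite{GGM}.

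Matrix superpotentials arise in problems with spin, such as that of Pron'ko and Stroganov \cite{Pron}. Fukui \cite{Fu} studied superpotentials linear in $k$. Nikitin and Karadzhov classified the Hermitian superpotentials
\begin{equation}\label{conv}W=kQ+P+R/k,\end{equation}
first for scalar $Q$ \cite{NK1}, and then for all $2\times2$ matrices and for wide classes of larger ones \cite{NK2}. We call (\ref{conv}) and the corresponding potentials \emph{conventional}. The matrix exceptional polynomials found in \cite{KMR,BDZ} are built by Darboux and quasi-Darboux transformations. Likewise, decaying rational matrix potentials with trivial monodromy are Darboux transforms of the zero potential \cite{GV}.

This leaves two questions. Which matrix superpotentials are shape invariant when (\ref{conv}) is replaced by an arbitrary rational dependence on $k$? Do they all come from conventional ones?

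Theorems \ref{T1} and \ref{T2} answer the first question, in every dimension, for nondegenerate superpotentials with at most quadratic spectrum. For generic trigonometric or hyperbolic $Q$ and $P$ they answer it with no assumption on the spectrum. Theorem \ref{T3} produces solutions of every degree. Theorem \ref{T4} answers the second question in the negative for every $n\geq2$. We do not classify superpotentials whose energies have poles in $k$, such as the Coulomb-like ones of \cite{NK1}. For nondegenerate trigonometric and hyperbolic $Q$ we show that these require a resonance.

The description by finite matrices follows the pattern of the ADHM construction \cite{ADHM} and of Wilson's work on Calogero--Moser spaces \cite{Wil,BW}. Matrix functions with poles moving in a shift variable appear in \cite{KZ}. The idea of Section \ref{sol}, that at large coupling the poles gather around equilibria in clusters labelled by partitions, was used for scalar potentials by Conti and Masoero \cite{CM}; see also \cite{FV}.

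\section{Superpotential for Quesne's problem}

Quesne's extension of the trigonometric Scarf potential \cite{Que} is generated by
\[
W=k\tan x+p\sec x+F(k+\h)-F(k-\h),\qquad F(k)=-\frac{p\cos x}{k+p\sin x}.
\]
The function $F$ has a pole at $K=-p\sin x$, and its residue is the velocity $L=K'$ of this pole. The pole moves as a harmonic oscillator. Put $Q=\tan x$ and $P=p\sec x$. Then $L+KQ+P=0$ and $K=QL$, so the point $(K,L)$ is the foot of the perpendicular from the origin to the line $\lambda+\kappa Q+P=0$.

We shall see that the general case has the same structure. The numbers $K$ and $L$ become matrices, and the line becomes the curve $\det(\lambda+\kappa Q+P)=0$.

\section{Generic rational superpotentials}

Let $\F$ be the field of functions of $x$ meromorphic in a disc centred on the real axis. A superpotential is an $n\times n$ matrix $W(k)$ with entries in $\F(k)$. It is \emph{Hermitian} if it is a Hermitian matrix for real $x$ and $k$. It is \emph{shape invariant} if
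\begin{equation}\label{SI}W(k)^2+W'(k)=W(k+1)^2-W'(k+1)+\gamma(k),\end{equation}
where $\gamma$ is a scalar independent of $x$ and the prime denotes $\p=\p/\p x$. Scalars are identified with multiples of the unit matrix, and $f_\pm$ stands for $f(k\pm\h)$.

We suppose that
\begin{equation}\label{lin}W=W^0+O(1/k),\qquad W^0=kQ+P,\qquad k\to\infty .\end{equation}
For Hermitian $W$ this is automatic if $\gamma=O(k^2)$, and also if $\gamma(k)\ge0$ for large positive $k$. Indeed, if $W\sim k^dW_d$ with $d\ge2$, then (\ref{SI}) gives $\gamma\sim-2dW_d^2k^{2d-1}$.

The polynomial part of (\ref{SI}) yields $\gamma=(2k+1)\nu+2\mu+O(1/k)$, with constants $\nu$ and $\mu$, and
\begin{equation}\label{bg}Q'=Q^2+\nu,\qquad P'=\h\{Q,P\}+\mu .\end{equation}
These equations are elementary \cite{NK2}. We call a solution $(Q,P)$ a \emph{background}.

Put $A=\p+W$ and $A^+=-\p+W$, and introduce the monic operators of order $2\ell$
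\[
\cT_\ell=A(k+\ell)\cdots A(k-\ell+1),\qquad \cT^+_\ell=A^+(k-\ell+1)\cdots A^+(k+\ell).
\]
A pole of $W$ is a root $q\in\overline\F$ of its denominator. It is \emph{fixed} if $q\in\C$ and \emph{moving} otherwise. We call it \emph{apparent} if the coefficients of $\cT_\ell$ and $\cT_\ell^+$ are regular at $k=q$ for all large $\ell$.

Two elementary facts will be used repeatedly. First, by partial fractions, a rational function $g$ equals $f(k+1)-f(k)$ with $f$ rational if and only if, for every $q$, the sum $\sum_{j=1-\ell}^{\ell}g(k+j)$ is regular at $q$ for large $\ell$. Second, an operator $\cD=\sum_{j=0}^ms_j\p^{m-j}$ satisfies $(-\p^2+V)\cD=\cD(-\p^2+\tilde V)$ if and only if $s_0'=0$ and
\begin{equation}\label{rec}
2s_{j+1}'=Vs_j-s_j''-\sum_{i=0}^j\binom{m-i}{j-i}s_i\tilde V^{(j-i)},\qquad 0\le j\le m,\quad s_{m+1}=0.
\end{equation}

\begin{lemma}\label{L1}
We have $\gamma(k)=c(k+1)-c(k)$ with $c$ rational. Thus there is a Hamiltonian $H(k)=-\p^2+V(k)$ such that
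\begin{equation}\label{fact}H_-=A^+A+c(k),\qquad H_+=AA^++c(k).\end{equation}
Every moving pole is apparent. If all poles are apparent, we can take $c=\nu k^2+2\mu k$.
\end{lemma}

\begin{proof}
Write $h=A^+A$ and $\sigma=\sum_{j=1-\ell}^\ell\gamma(k+j)$. By (\ref{SI}),
\[\cT_\ell\,h(k-\ell+1)=\big(h(k+\ell+1)+\sigma\big)\cT_\ell.\]
For large $\ell$ both operators $h$ are regular at a given point $q$. Comparing orders of poles, we see that $\sigma$ is regular there too. This gives $c$.

The operators $\cT_\ell$ and $\cT_\ell^+$ intertwine $H(k-\ell+\h)$ and $H(k+\ell+\h)$ in opposite directions. For large $\ell$ these Hamiltonians are regular at $q$. Differentiation raises the order of a moving pole, so (\ref{rec}) shows inductively that $\cT_\ell$ and $\cT^+_\ell$ are regular at a moving $q$. Finally,
\begin{equation}\label{TT}\cT_\ell^+\cT_\ell=\prod_{j=1-\ell}^{\ell}\big(H(k-\ell+\h)-c(k+j)\big).\end{equation}
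If the left side is regular at $q$, then so are the elementary symmetric functions of the $c(k+j)$, and hence so is $c$.
\end{proof}

The energies given by shape invariance are the numbers $c(k+m)$, $m=0,1,\dots$. The background $W^0$ is itself shape invariant, with $c=\nu k^2+2\mu k$ and potential
\[V^0=(k^2-\tfrac14)Q'+2kP'+P^2.\]

\section{Determining equations and superpotentials}

Let $K,L$ be $N\times N$ matrices, $B$ an $N\times n$ matrix and $C$ an $n\times N$ matrix. Put $M=[K,L]$. Our determining equations are
\begin{gather}
L+[M,K]=BC,\label{d1}\\
\nu K+\mu+[L,M]=BQC,\label{d2}\\
LB+KBQ+BP=0,\label{d3}\\
CL+QCK+PC=0,\label{d4}
\end{gather}
where $Q$ and $P$ are evaluated at a regular point $x_0$. Solutions related by the natural action of $GL_N$ are called isomorphic.

A solution is \emph{simple} if no proper subspace invariant under $K$ and $L$ contains the image of $B$, and no nonzero invariant subspace lies in the kernel of $C$. Passing to a subquotient makes any solution simple and does not change the matrices $Cw(K,L)B$, where $w$ is a word.

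We let a solution depend on $x$ through the linear equations
\begin{equation}\label{flow}K'=L,\qquad L'=-\nu K-\mu,\qquad B'=-\h BQ,\qquad C'=-\h QC.\end{equation}

\begin{theorem}\label{T1}
Fix a background, possibly complex. The formulae
\begin{equation}\label{main}
W=kQ+P+F(k+\h)-F(k-\h),\qquad F(k)=C(x)\big(k-K(x)\big)^{-1}B(x)
\end{equation}
give a bijection between the isomorphism classes of simple solutions of (\ref{d1})--(\ref{d4}), $N\ge0$, and the rational shape invariant superpotentials (\ref{lin}) all of whose poles are apparent. The potential is $V=V^0+2F'$.

For a Hermitian background and real $x_0$, the superpotential is Hermitian if and only if $(K,L,B,C)$ is isomorphic to $(K^\dag,L^\dag,C^\dag,B^\dag)$.
\end{theorem}

We call $N$ the \emph{degree} of $W$. By Lemma \ref{L1}, the theorem covers in particular every superpotential (\ref{lin}) without fixed poles. In this section we show that (\ref{main}) has the stated properties. The converse is proved in Section \ref{compl}.

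Let $E_1,\dots,E_4$ be the differences of the two sides of (\ref{d1})--(\ref{d4}). From (\ref{bg}) and (\ref{flow}) we get
\[M'=0,\quad E_1'=-E_2,\quad E_2'=\nu E_1,\quad E_3'=\h E_3Q,\quad E_4'=\h QE_4.\]
So the determining equations hold for all $x$. Simplicity is preserved as well.

Put $Y=M-L$, $Z=M+L$ and $G=(k-K)^{-1}$. The definition of $M$ together with (\ref{d1}) is equivalent to
\begin{equation}\label{YZ}[Y,K]=Y+BC,\qquad [Z,K]=-Z+BC.\end{equation}
It follows that
\begin{equation}\label{GG}\begin{split}
&G_-BCG_+=YG_+-G_-Y,\qquad G_+BCG_-=ZG_--G_+Z,\\
&GBCG=GLG+[M,G].
\end{split}\end{equation}
Consequently
\[(F_+-F_-)^2=\sum_\pm C\big(G_\pm LG_\pm\pm\{L,G_\pm\}\big)B.\]
By (\ref{d3}) and (\ref{d4}),
\[\{W^0,F_+-F_-\}=-\h\{Q,F_++F_-\}-C\{L,G_+-G_-\}B.\]
Since $F'=CGLGB-\h\{Q,F\}$, adding these identities gives
\begin{equation}\label{Feq}F_+'+F_-'=\{W^0,F_+-F_-\}+(F_+-F_-)^2.\end{equation}
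This says that $W^2\pm W'+c=V^0_\pm+2F'_\pm$. Hence $W$ is shape invariant and $V=V^0+2F'$.

To see that the poles are apparent we use formal pseudodifferential operators. Put $A^0=\p+W^0$, $\cR=(\p+M)^{-1}$ and $\Psi=1+CG\cR B$. Equations (\ref{d1}) and (\ref{d2}) give $[\cR^{-1},K]=BC$ and $[\cR^{-1},Z]=-BQC$. The first of these implies
\[\Psi^{-1}=1-C\cR GB,\qquad \Psi^{-1}CG=C\cR G\cR^{-1}.\]
From (\ref{GG}) and (\ref{d4}) we obtain the operator identity $ACG_-=CG_-\cR^{-1}+QC-CG_+Z$. Therefore, with $\Omega=A^0+QC\cR B$,
\begin{gather*}
A\Psi_-=\Omega+CG_+(B-Z\cR B),\\
\Psi_+^{-1}A\Psi_-=\Omega+C\cR G_+\big[\cR^{-1}(B-Z\cR B)-B\Omega\big].
\end{gather*}
The square bracket equals $-(k+\h)BQ-LB-BP$, which is $-G_+^{-1}BQ$ by (\ref{d3}). Thus
\[\Psi_+^{-1}A\Psi_-=A^0+[Q,C\cR B],\]
and the right side is polynomial in $k$.

So $\cT_\ell$ is the product of $\Psi(k+\ell+\h)$, an operator polynomial in $k$, and $\Psi(k-\ell+\h)^{-1}$. It is therefore regular at any given point for large $\ell$. By (\ref{TT}), so is $\cT_\ell^+$.

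\section{Completeness of the list}\label{compl}

Let $W$ be a superpotential (\ref{lin}) whose poles are apparent. We call an operator \emph{polynomial} if all its coefficients are polynomial in $k$.

\subsection{The wave operator}

\begin{lemma}\label{L2}
There is an operator $\Psi=1+\sum_{m\geq1}\xi_m\p^{-m}$ with entries of $\xi_m$ in $\F(k)$ such that:
\begin{itemize}
\item[(a)] $A\Psi_-=\Psi_+A^0$, the matrix $F=\xi_1$ is $O(1/k)$, and $W=W^0+F_+-F_-$;
\item[(b)] $\Psi_-^{-1}A^+\Psi_+$ is polynomial and equals $-\p+W^0+O(\p^{-1})$;
\item[(c)] $\tau\Psi$ is polynomial for some nonzero $\tau\in\F[k]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a finite sum $\Psi$ satisfies $\Psi_+^{-1}A\Psi_-=A^0+\rho(k)\p^{-m}+\dots$. Multiplying $2\ell$ shifted copies of this relation gives
\[\Psi(k+\ell+\h)^{-1}\cT_\ell\,\Psi(k-\ell+\h)=\cT_\ell^0+\sum_{j=1-\ell}^\ell\rho(k+j)\,\p^{2\ell-1-m}+\dots,\]
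where $\cT^0_\ell$ is built from $A^0$. The left side is regular at any given point for large $\ell$. Hence $\rho=\xi_+-\xi_-$ with $\xi$ rational, and adding $\xi\p^{-m-1}$ to $\Psi$ removes $\rho$. At the first step $\rho=W-W^0$, so we can choose $\xi_1=O(1/k)$.

(b) The operator $\hat H=\Psi^{-1}H\Psi$ satisfies $\hat H_+=A^0\hat H_-(A^0)^{-1}$. If $g$ were its highest nonpolynomial coefficient, then $g_+-g_-$ would be polynomial, which is impossible for rational $g$. So $\Psi_-^{-1}A^+\Psi_+=(\hat H_--c)(A^0)^{-1}$ is polynomial. Its first two terms follow from (a).

(c) Iterating (a), we get
\begin{gather}
\Psi(k)=A(k-\h)\cdots A(k-j+\h)\,\Psi(k-j)\,(A^0\cdots A^0)^{-1},\label{it1}\\
A(k+j-\h)\cdots A(k+\h)\,\Psi(k)=\Psi(k+j)\,A^0\cdots A^0.\label{it2}
\end{gather}
Suppose $W$ has no pole among $q-\h,q-\frac32,\dots$. Then (\ref{it1}), with $j$ large depending on $m$, shows that every $\xi_m$ is regular at $q$. By (\ref{it2}) the same holds if $W$ has no pole among $q+\h,q+\frac32,\dots$. Only finitely many points $q$ remain. At each of them choose $j$ such that $\Psi$ is regular at $q-j$. Then (\ref{it1}) bounds the order of the pole of $\xi_m$ independently of $m$.
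\end{proof}

\subsection{Construction of the matrices}

Consider differential operators $D$ whose coefficients are rows in $\F(k)^n$. Let $\cU$ consist of those $D$ for which the differential part of $D\Psi$ is polynomial. Let $\cU_0\subset\cU$ consist of those for which all of $D\Psi$ is polynomial. Taking the differential part of $D\Psi$ identifies $\cU$, as an $\F[k]$-module, with the module of polynomial row operators. This identification preserves orders and leading coefficients.

\emph{The space $\cU/\cU_0$ is finite-dimensional over $\F$.} It is a torsion $\F[k]$-module by Lemma \ref{L2}(c). The rows of
\[\p^j\circ\tau(k)\qquad\text{and}\qquad\tau(k+j)A(k+j-\h)\cdots A(k+\h)\]
lie in $\cU_0$, the latter by (\ref{it2}). For large $j$ the polynomials $\tau(k)$ and $\tau(k+j)$ are coprime. So $\cU_0$ contains the rows of a monic matrix operator of order $j$. Since $\cU_0$ is stable under left multiplication by $\F[k][\p]$, every element of $\cU$ is congruent to one of order less than $j$. Hence the quotient is finitely generated, and the claim follows.

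For $D\in\cU$ write, modulo polynomial operators,
\[D\Psi\equiv r_1\p^{-1}+r_2\p^{-2}+\dots,\qquad r_i=O(1/k),\]
and put $\beta(D)=\lim_{k\to\infty} kr_1$. Define
\[(eD)(k)=D(k+1)A(k+\h),\qquad (fD)(k)=D(k-1)A^+(k-\h).\]
By Lemma \ref{L2}(a) and (b),
\begin{equation}\label{ef}\begin{split}
(eD)\Psi&\equiv r_1(k+1)+\big[r_2(k+1)+r_1(k+1)W^0_+\big]\p^{-1}+\dots,\\
(fD)\Psi&\equiv-r_1(k-1)+\big[-r_2(k-1)+r_1(k-1)W^0_-\big]\p^{-1}+\dots
\end{split}\end{equation}
Thus the $\F$-linear maps
\[\hat eD=eD-r_1(k+1),\qquad \hat fD=fD+r_1(k-1)\]
preserve both $\cU$ and $\cU_0$. For $D\in\cU$ and a row $v\in\F^n\subset\cU$ they satisfy
\begin{gather}
\hat e(kD)=(k+1)\hat eD+\beta(D),\qquad \hat f(kD)=(k-1)\hat fD-\beta(D),\label{r1}\\
[\hat e,\hat f]D=-2(\nu k+\mu)D+2\beta(D)Q,\label{r2}\\
\beta\big((\hat e+\hat f)D\big)=2\beta(kD)Q+2\beta(D)P,\label{r3}\\
(\hat e+\hat f)v=2v(kQ+P).\label{r4}
\end{gather}
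Let us verify these relations.

Relations (\ref{r1}) hold because $r_1(kD)=kr_1(D)-\beta(D)$.

For (\ref{r2}), note that $[e,f]=c_--c_+=-2(\nu k+\mu)$ by (\ref{fact}). Modulo operators of order zero which are $O(1/k)$, we have
\[[\hat e,\hat f]D-[e,f]D\equiv r_1(A_++A^+_-)\equiv2\beta(D)Q.\]
The space $\cU$ contains no nonzero operator of this kind, so (\ref{r2}) follows.

For (\ref{r3}), take the coefficient of $k^{-1}\p^{-1}$ in (\ref{ef}). The coefficient of $k^{-1}$ at infinity is unchanged by shifts of $k$, so the terms with $r_2$ cancel. The corrections in $\hat e$ and $\hat f$ contribute only $r_1(k\pm1)F=O(k^{-2})$.

Finally, (\ref{r4}) follows from $r_1(v)=vF$ and $W_++W_-=2W^0+F(k+1)-F(k-1)$.

Now identify $\cU/\cU_0$ with a space of rows $\F^N$, on which matrices act from the right. Let $K$, $-Z$ and $Y$ be the matrices of $k$, $\hat e$ and $\hat f$. Let $B$ be the matrix of $\beta$, and $C$ that of the map $\F^n\to\cU/\cU_0$. Put $L=\h(Z-Y)$ and $M=\h(Z+Y)$. Then (\ref{r1}) becomes (\ref{YZ}), and (\ref{r2})--(\ref{r4}) become (\ref{d2})--(\ref{d4}). Moreover
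\[vF=\sum_{m\geq0}\beta(k^mv)k^{-m-1}=vC(k-K)^{-1}B.\]

Evaluate these matrices at a point $x_1$ where they and the background are holomorphic, and evolve them by (\ref{flow}). This gives a solution of (\ref{Feq}) which agrees with $F$ at $x_1$. The function $F$ also satisfies (\ref{Feq}), since both $W$ and $W^0$ satisfy (\ref{SI}) with the same $\gamma$. For $F=\sum_{m\geq1} F_mk^{-m}$, equation (\ref{Feq}) has the form
\[2F_m'+m\{Q,F_m\}=\text{an expression in }F_1,\dots,F_{m-1}\text{ and their derivatives}.\]
So the two solutions coincide. After passing to the simple subquotient we obtain (\ref{main}).

\subsection{Uniqueness}

The superpotential determines $F$, hence all the matrices $CK^mB$. Take two solutions with the same $F$. For a word $w$ in $K,Y,Z$, let $\phi(w)$ be the difference of the two matrices $CwB$. We show that $\phi=0$ by induction on the number $d$ of letters $Y$ and $Z$. The case $d=0$ is the hypothesis.

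A term containing $BC$ or $BQC$ splits $CwB$ into factors with smaller $d$. By (\ref{YZ}) and (\ref{d2}), when computing $\phi$ in degree $d$ we may therefore use the rules
\[YK=(K+1)Y,\qquad ZK=(K-1)Z,\qquad YZ=ZY.\]
By (\ref{d3}) and (\ref{d4}) we may also interchange $Y$ and $Z$ at either end of the word. Every word thus reduces to $g(K)Y^d$ with $g$ a polynomial. Furthermore,
\begin{align*}
\phi\big(g(K)Y^d\big)&=\phi\big(g(K)Y^{d-1}Z\big)=\phi\big(Zg(K+1)Y^{d-1}\big)\\
&=\phi\big(Yg(K+1)Y^{d-1}\big)=\phi\big(g(K+2)Y^d\big).
\end{align*}
Every polynomial has the form $g(K+2)-g(K)$, so $\phi=0$.

If both solutions are simple, the map $wBv\mapsto\tilde w\tilde Bv$ is now well defined, and it is an isomorphism between them. The adjoint solution corresponds to $F(\bar k)^\dag$ for real $x$, which gives the criterion for $W$ to be Hermitian. Theorem \ref{T1} is proved.

\section{Fixed poles}

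We now show that, in the nondegenerate case, the assumption on the poles can be replaced by an assumption on the spectrum, or dropped.

Let the background be Hermitian with $\det Q'\not\equiv0$. If $\nu\ne0$, we make $\mu=0$ by a real shift of $k$. After a constant unitary transformation the solution of (\ref{bg}) is
\[
Q=-\diag\Big(\frac{d_i'}{d_i}\Big),\qquad P_{ij}=-\frac{p_{ij}}{\sqrt{d_id_j}}+\frac\mu2\delta_{ij}d_i,\qquad d_i=\frac{\sin\sqrt\nu(x-x_i)}{\sqrt\nu}.
\]
For $\nu=0$ this means $d_i=x-x_i$. The points $x_i$ may be complex. Whenever $Q_{ii}=Q_{jj}$ with $i\neq j$, we take $x_i=x_j$ and arrange that $p_{ij}=0$. Write $p_i=p_{ii}$. These numbers are real if $\nu=0$.

\begin{theorem}\label{T2}
Let $W$ be a Hermitian rational shape invariant superpotential (\ref{lin}) with $\det Q'\not\equiv0$.
\begin{itemize}
\item[(a)] $W$ is given by (\ref{main}) if and only if $\gamma$ is a polynomial.
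\item[(b)] If $\nu\neq0$ and $p_i+p_j\notin\Z$ for all $i,j$, including $i=j$, then $W$ is always given by (\ref{main}).
\end{itemize}
\end{theorem}

\begin{proof}
The idea is that a pole which is not apparent produces an intertwining operator of too low an order. We test this operator at the singular points of the background.

\emph{1. The potential near a singular point.}
Let $x_*$ be a pole of $Q$, and put $t=x-x_*$. Write $W-W^0=\sum_{m\geq1} w_mk^{-m}$. By (\ref{SI}),
\[2w_m'+(m-1)\{Q,w_m\}\]
is a linear combination of $1$, $w_l'$, $\{Q,w_l\}$, $\{P,w_l\}$ and $w_lw_{l'}$ with $l,l'<m$. So all the $w_m$ continue analytically along a path leading to $x_*$.

The homogeneous equation for an entry of $w_m$ has a solution $t^\sigma(1+O(t))$ with $\sigma\in\h\Z_{\geq0}$. Also $Q$ and $P$ are $O(1/t)$. By induction, the entries of $w_m$ belong to $\C[[t^{1/2}]][\log t]$.

The matrix $W$ is rational over the differential field generated by its expansion coefficients. This field is now embedded in the fraction field of the discrete valuation ring $\cO=\C(\log t)[[t^{1/2}]]$. We obtain, coefficientwise in the expansion at $k=\infty$,
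\begin{equation}\label{Bes}t^2V(k)\in\diag\big(\Lambda_i(k)^2-\tfrac14\big)+t^{1/2}\cO.\end{equation}
Here $\Lambda_i=k+p_i$ if $x_*=x_i$, and $\Lambda_i=k-p_i$ if $x_*=x_i+\pi/\sqrt\nu$. If $Q_{ii}$ is regular at $x_*$, then $\Lambda_i=\h$.

By Fatou's lemma, a rational function whose expansion at infinity has coefficients in $\cO$ is a quotient of two polynomials over $\cO$ with monic denominator. Hence (\ref{Bes}) also holds for the Taylor expansion at every point $k\in\C$, with finitely many exceptions.

\emph{2. An intertwining operator.}
Let $k_0\in\C$ be a pole which is not apparent, and put $\epsilon=k-k_0$. Choose a large $\ell$ for which $\cT_\ell$ or $\cT^+_\ell$ is singular at $k_0$. Let $\cD$ and $\cD^+$ be their principal parts in $\epsilon$. Let $m<2\ell$ be the larger of the orders of $\cD$ and $\cD^+$, and let $\rho,\rho^+$ be the coefficients of $\p^m$.

Modulo terms regular in $\epsilon$, the operators $\cD$ and $\cD^+$ intertwine $H(k-\ell+\h)$ and $H(k+\ell+\h)$ in opposite directions. So $\rho$ and $\rho^+$ do not depend on $x$. The highest singular coefficient of (\ref{TT}) is scalar, so $\rho+\rho^+$ is scalar. Hence there are indices $i,j$ for which one of the following holds:
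\begin{itemize}
\item $i=j$, and at least one of $\rho_{ii}$, $\rho^+_{ii}$ is nonzero;
\item $i\neq j$, and both $\rho_{ij}$ and $\rho^+_{ij}$ are nonzero.
\end{itemize}

By (\ref{rec}) and (\ref{Bes}), the coefficient of $\p^{m-r}$ in $\cD$ lies in $t^{-r}(\C+t^{1/2}\cO)$ at each order in $\epsilon$. Here we use the fact that $t\p$ is injective on $t^\sigma\C(\log t)$ for $\sigma\neq0$. Thus $\cD$ has a leading part which is homogeneous of degree $-m$ in $t$.

Suppose $\rho_{ij}\ne0$. Take the $(i,j)$ entry of this leading part, and in it the most singular term in $\epsilon$. We obtain an operator
\[t^{u+1/2}\mapsto\pi(u)\,t^{u+1/2-m},\qquad 0\neq\pi\in\C[u],\quad\deg\pi\leq m,\]
which intertwines the Bessel operators with indices $\Lambda=\Lambda_j(k_0-\ell+\h)$ and $\Lambda'=\Lambda_i(k_0+\ell+\h)$. This means that
\[\pi(u)\big((u-m)^2-\Lambda'^2\big)=\pi(u-2)\big(u^2-\Lambda^2\big).\]
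Put $I_m=\{-m,-m+2,\dots,m\}$. Then
\begin{equation}\label{res}\Lambda'-\Lambda\in I_m\quad\text{or}\quad\Lambda'+\Lambda\in I_m.\end{equation}
Otherwise, putting $u=\Lambda,\Lambda+2,\dots,\Lambda+2m$ in turn would give $m+1$ zeros of $\pi$. If $\rho^+_{ij}\neq0$, then (\ref{res}) holds with $\ell$ replaced by $-\ell$.

\emph{3. Resonances.}
Let $Q_{ii}=Q_{jj}$ and $x_*=x_i$. The differences $\Lambda'-\Lambda$ for $\cD$ and $\cD^+$ are $\pm2\ell+p_i-p_j$. Since $m<2\ell$, they cannot both lie in $I_m$, and neither does if $i=j$. Therefore
\[2k_0+1+p_i+p_j\in I_m.\]
If $\nu\ne0$, the point $x_*=x_i+\pi/\sqrt\nu$ gives $2k_0+1-p_i-p_j\in I_m$ as well.

If $Q_{ii}\neq Q_{jj}$, then (\ref{res}) gives $k_0+p_i\in\Z$. For $\nu\neq0$ it also gives $k_0-p_i\in\Z$.

In all cases $k_0$ is real. For $\nu\neq0$ we have in addition $p_i+p_j\in\Z$ or $2p_i\in\Z$. This proves (b).

Finally, let $\gamma$ be a polynomial. Suppose $W$ has a real fixed pole, and let $k_0$ be the smallest one. By (\ref{SI}), $W^2-W'$ is regular at $k_0$. The leading Laurent coefficient of $W$ at $k_0$ is then a nonzero Hermitian matrix with zero square, which is impossible. So all poles are apparent. Together with Lemma \ref{L1} and Theorem \ref{T1}, this proves (a).
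\end{proof}

Neither hypothesis can simply be omitted. The trigonometric superpotential of \cite{NK1}, which contains a term $R/k$, has $p_1+p_2=0$. The constant superpotential
\[W=k\,\frac{(k^2-1)\sigma_3+2k\sigma_1}{k^2+1},\]
where the $\sigma_i$ are the Pauli matrices, has $Q'=0$ and $c=-k^2$, and its poles $\pm\ri$ are not apparent.

\section{Solutions of the determining equations}\label{sol}

Equations (\ref{d1})--(\ref{d4}) describe the critical points of the function
\[S=\h\tr\big(L^2+\nu K^2+2\mu K+[K,L]^2\big)-\tr C(LB+KBQ+BP),\]
which is conserved by (\ref{flow}). We call a solution \emph{nondegenerate} if the Hessian of $S$ is nondegenerate transversally to its $GL_N$-orbit.

Consider the curve and the function
\[\Sigma:\ \det(\lambda+\kappa Q+P)=0,\qquad h=\lambda^2+\nu\kappa^2+2\mu\kappa .\]
A \emph{normal point} is a point of $\Sigma$ at which the differentials of the determinant and of $h$ are nonzero, and at which $h|_\Sigma$ has a nondegenerate critical point. Each normal point gives a solution of degree one, with $(K,L)=(\kappa,\lambda)$ and with $B,C$ null vectors of $\lambda+\kappa Q+P$. It also gives solutions of every higher degree at large coupling.

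\begin{theorem}\label{T3}
Let $(\kappa_\alpha,\lambda_\alpha)$, $\alpha=1,\dots,d$, be distinct normal points, and fix $N$. For all large $s>0$ the background $(Q,sP)$ has pairwise nonisomorphic, simple, nondegenerate solutions of degree $N$, labelled by the $d$-tuples of partitions whose sizes $N_\alpha$ add up to $N$. In a suitable basis,
\begin{equation}\label{lim}s^{-1}(K,L)\to\bigoplus_\alpha(\kappa_\alpha,\lambda_\alpha)\,1_{N_\alpha},\qquad s\to\infty.\end{equation}
If the background is Hermitian, every nonreal normal point gives, together with its conjugate, Hermitian superpotentials of each even degree.
\end{theorem}

\begin{proof}
The flow $\kappa'=\lambda$, $\lambda'=-\nu\kappa-\mu$ preserves $h$. It also transports $\Sigma$, because the matrix $\Theta=\lambda+\kappa Q+P$ satisfies $\Theta'=\h\{Q,\Theta\}$. By moving $x_0$ we may therefore assume that the $\kappa_\alpha$ are distinct and that $\lambda_\alpha\ne0$.

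Near each normal point $\Sigma$ is then a graph $\lambda(\kappa)$, and zero is a simple eigenvalue of $\Theta(\kappa)$. Choose an analytic null row $u(\kappa)$ and null column $v(\kappa)$ with $uv=1$.

Put $\epsilon=s^{-1/2}$. We use the action of $GL_N$ to make $K$ block diagonal, with blocks of sizes $N_\alpha$. The remaining symmetry group is $\Gamma=\prod GL_{N_\alpha}$. Introduce new variables by
\begin{gather*}
K_\alpha=s\hat K_\alpha,\qquad \hat K_\alpha=\kappa_\alpha+\epsilon X_\alpha,\\
L_{\alpha\alpha}=s\lambda(\hat K_\alpha)+T_\alpha,\qquad L_{\alpha\beta}=\epsilon\,\Xi_{\alpha\beta}\quad(\alpha\neq\beta),\\
B_\alpha=\epsilon^{-1}B_\alpha^0+B_\alpha^\perp,\qquad C_\alpha=\epsilon^{-1}C_\alpha^0+C^\perp_\alpha.
\end{gather*}
Here the columns of $B^0_\alpha$ are $u_i(\hat K_\alpha)\eta_\alpha$ and the rows of $C^0_\alpha$ are $\zeta_\alpha v_i(\hat K_\alpha)$, where $\eta_\alpha$ is a column and $\zeta_\alpha$ a row of length $N_\alpha$. The remaining parts satisfy $B_\alpha^\perp v(\kappa_\alpha)=0$ and $u(\kappa_\alpha)C_\alpha^\perp=0$.

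The identities $u\Theta=0$ and $\Theta v=0$ remove $B^0$ and $C^0$ from all terms of $S$ except those containing $T$ or $\Xi$. Also $h'(\kappa_\alpha)=0$ along $\Sigma$. It follows that $s^{-1}(S-\text{const})$ is holomorphic in $\epsilon$ and in the new variables. At $\epsilon=0$ it equals
\[
\sum_\alpha S_\alpha-\h\sum_{\alpha\ne\beta}(\kappa_\alpha-\kappa_\beta)^2\tr\Xi_{\alpha\beta}\Xi_{\beta\alpha}-\sum_\alpha\tr C_\alpha^\perp B_\alpha^\perp\Theta(\kappa_\alpha),
\]
where, omitting the index $\alpha$,
\[S_\alpha=\tfrac14h''\tr X^2+\h\tr[X,T]^2+\lambda\tr T-\zeta T\eta,\qquad h''\ne0,\quad\lambda\ne0.\]
The last two sums are nondegenerate quadratic forms in separate variables.

Add to $S_\alpha$ the term $-\h\tr(\Pi-[X,T])^2$, with a new matrix variable $\Pi$. This changes neither the critical orbits nor their nondegeneracy. The result is the Lagrange function, with multiplier $T$, of
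\begin{equation}\label{osc}\tfrac14h''\tr X^2-\h\tr\Pi^2\qquad\text{under the constraint}\qquad[\Pi,X]+\lambda=\eta\zeta.\end{equation}

We use the following results of Wilson \cite[Section 1 and Proposition 6.11]{Wil}. The constraint in (\ref{osc}) is regular, and $GL_{N_\alpha}$ acts freely on its solutions. For each solution $\eta$ is cyclic and $\zeta$ is cocyclic for the pair $X,\Pi$. The quotient is a smooth affine symplectic variety, the Calogero--Moser space. The action of $\C^*$ which scales its two matrices with opposite weights has finitely many fixed points, labelled by the partitions of $N_\alpha$.

In the variables $\sqrt{h''/2}\,X\pm\Pi$, the function (\ref{osc}) is a multiple of the Hamiltonian of this action. So its critical points are the fixed points. At an isolated fixed point no weight of the tangent space vanishes, so these critical points are nondegenerate.

By the implicit function theorem, each resulting critical $\Gamma$-orbit continues uniquely to small $\epsilon$. The algebra generated by $K$ and $L$ contains the block projections and the matrices $X_\alpha,T_\alpha$. At $\epsilon=0$ we have $\Pi=[X,T]$. Cyclicity and cocyclicity are open conditions, so the solutions are simple. An isomorphism between two of them preserves the blocks and hence lies in $\Gamma$. Invariant polynomials separate the limiting orbits, so the solutions are pairwise nonisomorphic.

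For a Hermitian background, place mutually adjoint critical points of $S_\alpha$ at two conjugate normal points. By uniqueness of the continuation, the resulting solution is isomorphic to its adjoint.
\end{proof}

Let $\nu\ne0$. A general plane curve of degree $n$ is determinantal \cite{Dix}. The squared distance from a general point has $n^2$ critical points on it \cite[Proposition 2.6]{ED}, and they are nondegenerate by generic smoothness. So $d=n^2$ for a generic background.

Nondegenerate solutions survive small changes of the background, and having at least a given number of simple solutions is a constructible condition. Hence a generic background has at least as many complex superpotentials of degree $N$ as the coefficient of $y^N$ in
\[\prod_{j\geq1}(1-y^j)^{-n^2}.\]

\section{Exactly solvable problems on the line}\label{line}

Let $\nu=-1$, $\mu=0$ and $x_0=0$, so that $K(x)=K\cosh x+L\sinh x$. We consider two Hermitian backgrounds which are smooth on the whole line. The first is
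\begin{equation}\label{tanh}Q=-\diag\tanh(x-y_i),\qquad P_{ij}=b_{ij}\sqrt{\sech(x-y_i)\sech(x-y_j)}.\end{equation}
The second couples Morse potentials of opposite orientations:
\begin{equation}\label{morse}
Q=\begin{pmatrix}1_{n-1}&0\\0&-1\end{pmatrix},\qquad P=\begin{pmatrix}e^xa&b\\b^\dag&-e^{-x}a_0\end{pmatrix}.
\end{equation}
Here $a=\diag(a_1,\dots,a_{n-1})$, the numbers $a_0,\dots,a_{n-1}$ are positive, and $b$ is a column.

Call a Hermitian superpotential (\ref{main}) \emph{regular} if $K+\theta L$ has no real eigenvalue for $-1\le\theta\le1$. A regular superpotential is smooth for all real $x$ and $k$. Moreover $G=O(e^{-|x|})$, while $B$ and $C$ are $O(e^{|x|/2})$. Since $G_+-G_-=-G_+G_-$, we get $W-W^0=O(e^{-|x|})$.

For $k<0$ it follows that $\pm W\ge\delta>0$ near $x=\pm\infty$. Along a solution of $A\psi=0$ we have $(|\psi|^2)'=-2\psi^\dag W\psi$, so all such solutions decay exponentially at both ends. In the same way, no nonzero solution of $A^+\psi=0$ is normalizable. By (\ref{fact}), the lowest levels of $H(k-\h)$ are therefore
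\[E_m=-(k+m)^2,\qquad 0\le m<-k.\]
Each has multiplicity $n$. The eigenfunctions are $A^+(k)\cdots A^+(k+m-1)\psi_0$, where $A(k+m)\psi_0=0$.

By (\ref{lim}), a nonreal normal point with $|\mathrm{Im}\,\lambda|<|\mathrm{Im}\,\kappa|$ gives regular superpotentials of every even degree. For (\ref{tanh}) this inequality holds at every nonreal normal point. Indeed, a unit null vector $v$ satisfies $\mathrm{Im}\,\lambda=-\mathrm{Im}\,\kappa\;v^\dag Qv$, and $\|Q\|<1$.

For (\ref{morse}) with $a=1$, $a_0=1$ and $|b|=1$, the curve is
\[(\lambda+\kappa+1)^{n-2}\big(\lambda^2-(\kappa+1)^2-1\big)=0.\]
On its conic component $h=2\kappa+2$. So it has the normal points
\begin{equation}\label{feet}\lambda=0,\qquad\kappa=-1\pm\ri,\end{equation}
which satisfy the inequality. By continuity, nonreal normal points occur for (\ref{tanh}) too.

Here is an explicit example with $n=N=2$. Take (\ref{morse}) with $a=a_0=\frac65$ and $b=\frac75$. The determining equations are solved by
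\[K=-\tfrac32-\ri\sigma_2,\qquad L=\tfrac3{10}\sigma_3-\tfrac25\sigma_1,\qquad B=5L,\qquad C=1.\]
The superpotential is regular, and it reads
\begin{equation}\label{ex}\begin{split}
&W=k\sigma_3+\frac15\begin{pmatrix}6e^x&7\\7&-6e^{-x}\end{pmatrix}+F(k+\h)-F(k-\h),\\
&F=\frac1{(2k+3\cosh x)^2+3\cosh^2x+1}
\begin{pmatrix}11+6ke^{-x}+6e^{-2x}&-8k-6\cosh x\\-8k-6\cosh x&-11-6ke^x-6e^{2x}\end{pmatrix}.
\end{split}\end{equation}

\section{Non-equivalence to conventional potentials}

We say that $H$ is a \emph{Darboux transform} of $\tilde H$ if $H\cD=\cD\tilde H$ on some interval, where $\cD$ is a matrix differential operator of any order with invertible leading coefficient. This notion concerns a single value of $k$ and requires no compatibility with shape invariance.

\begin{theorem}\label{T4}
For every $n\ge2$ and every even $N\geq2$ there is an irreducible, regular, Hermitian $n\times n$ superpotential of degree $N$ with the following property. For no real $k$ is $H(k)$ a Darboux transform of a conventional Hamiltonian
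\[\tilde H=-\p^2+\tilde W^2-\tilde W'+\mathrm{const},\]
where $\tilde W$ is any Hermitian shape invariant superpotential (\ref{conv}) at any real value of its parameter. The superpotential (\ref{ex}) also has this property.
\end{theorem}

\begin{proof}
Take the background (\ref{morse}). Split $B=(B_1\ B_2)$ and $C=\binom{C_1}{C_2}$ at $x=0$ according to its blocks. We shall prove the property for every regular superpotential such that the numbers $a_1,\dots,a_{n-1}$ are distinct and
\begin{equation}\label{ineq}a_0\,b^\dag ab+4\tr(aC_1B_1)>a_0|b|^2\max_{i\geq1} a_i.\end{equation}

\emph{1. Such superpotentials exist.}
For (\ref{ex}) the inequality holds because $C_1B_1=\frac32$.

In general, apply Theorem \ref{T3} at the points (\ref{feet}), choosing $b$ with no zero entry. By (\ref{d1}), (\ref{d2}) and (\ref{lim}),
\[2\tr C_1B_1=\tr(L-K)=Ns+o(s).\]
Since $a$ is scalar, (\ref{ineq}) holds for large $s$. Now perturb $a$ slightly so that its entries become distinct. The solution is nondegenerate, so it persists and remains Hermitian. Simplicity, regularity and (\ref{ineq}) are open conditions. The pair $Q,P$ has become irreducible, and hence so has $W$.

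Suppose from now on that $H\cD=\cD\tilde H$.

\emph{2. The form of $\tilde H$.}
A conventional superpotential satisfies (\ref{bg}). In addition, $\tilde R$ is constant, and $\tilde R^2$ and $\{\tilde R,\tilde P\}$ are constant scalars \cite{NK2}.

Both potentials are holomorphic in a narrow strip $0<\mathrm{Im}\,x<\delta$. By (\ref{rec}), the coefficients $s_j$ of $\cD$ continue to this strip. If $\tilde\nu\ge0$, then $\tilde V$ grows at most polynomially in closed substrips. If $\tilde\nu=-\omega^2$, integration of (\ref{bg}) gives
\[\tilde W=e^{\omega x}\tilde P_1+e^{-\omega x}\tilde P_2+O(1).\]
Here $\tilde P_1$ and $\tilde P_2$ are constant Hermitian matrices, supported on the subspaces where $\tilde Q\equiv\omega$ and $\tilde Q\equiv-\omega$ respectively.

Let $\vartheta\geq2$ be the least exponent for which $e^{-\vartheta x}V$ and $e^{-\vartheta x}\tilde V$ both have finite limits $U$ and $\tilde U$ as $\mathrm{Re}\,x\to+\infty$. These limits are Hermitian and not both zero. By (\ref{rec}) and Cauchy's estimates, $e^{-j\vartheta x}s_j$ tends to a limit $\hat s_j$, and
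\[2(j+1)\vartheta\,\hat s_{j+1}=U\hat s_j-\hat s_j\tilde U,\qquad \hat s_{m+1}=0.\]
The map $X\mapsto UX-X\tilde U$ is diagonalizable. Hence $Us_0=s_0\tilde U$.

It follows that $\omega=1$ and that $\tilde P_1^2$ is similar to $\diag(a^2,0)$. The same argument at $-\infty$ shows that $\tilde P_2^2$ is similar to $\diag(0,a_0^2)$. The ranks of these two matrices add up to $n$. So, after a unitary transformation, $\tilde Q=Q$.

The matrix $\tilde R$ is zero or invertible, and it anticommutes with $\tilde P_2$, whose trace is nonzero. Thus $\tilde R=0$. Absorbing $\tilde\mu$ in the parameter, we conclude that $\tilde V$ is a constant $e_0$ plus the potential $V^0$ of a background (\ref{morse}). Its data are $\tilde a_i=\pm a_i$ for $0\le i<n$, and some column $\tilde b$.

\emph{3. The constant $e_0$ vanishes.}
Put $z=e^x$ and $\cF=\C((1/z))$. For large $\mathrm{Re}\,x$ both potentials have entries in $\cF$. By (\ref{rec}), the coefficients of $\cD$ have entries in $\cF[x]$. We have $F'=O(1/z)$ and
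\[
V^0=\begin{pmatrix}z^2a^2+2kza+bb^\dag&(za-a_0/z)b\\ b^\dag(za-a_0/z)&|b|^2+2ka_0/z+a_0^2/z^2\end{pmatrix}.
\]
The upper left block of $H-E$ is invertible on $z^\sigma\cF^{n-1}$. Its Schur complement sends $z^\sigma$ to $(-\sigma^2-E+O(1/z))z^\sigma$. So $H\psi=E\psi$ has a nonzero solution in $z^\sigma\cF^n$ exactly when $E=-(\sigma+j)^2$ for some $j\in\Z$. The same holds for $\tilde H$, with $E-e_0$ in place of $E$.

For each $\sigma\in\C$ take a nonzero solution $\tilde\psi\in z^\sigma\cF^n$ of $\tilde H\tilde\psi=(e_0-\sigma^2)\tilde\psi$. The kernel of $\cD$ is finite-dimensional, so $\cD\tilde\psi\ne0$ for all but countably many $\sigma$. The coefficient of the highest power of $x$ in $\cD\tilde\psi$ is then an eigenfunction of $H$ in $z^\sigma\cF^n$. Thus $(\sigma+j)^2=\sigma^2-e_0$ for some integer $j$, for uncountably many $\sigma$. This forces $e_0=0$.

\emph{4. Two invariants.}
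Let $\langle g\rangle$ denote the coefficient of $z^0$ in $g\in\cF$. We claim that
\begin{equation}\label{inv}\langle\tr V\rangle=\langle\tr\tilde V\rangle,\qquad\langle\tr V^2\rangle=\langle\tr\tilde V^2\rangle.\end{equation}
The Riccati equation $\chi'+\chi^2=V+p^2$ has a unique formal solution with leading term $p$, namely
\[\chi=p+\frac V{2p}-\frac{V'}{4p^2}+\frac{V''-V^2}{8p^3}+\dots\]
Let $\tilde\chi$ be the corresponding solution for $\tilde V$. Let $g=s_0p^m+\dots$ be the remainder of $\cD$ on right division by $\p-\tilde\chi$. The intertwining relation and uniqueness give $\chi=(g'+g\tilde\chi)g^{-1}$. Hence
\[(\det g)'=\det g\cdot\tr(\chi-\tilde\chi).\]
The function $\det g$ is a polynomial in $x$ over $\cF((1/p))$, and its leading coefficient satisfies the same equation. Write this coefficient as $\delta_0p^r(1+O(1/p))$ with $0\neq\delta_0\in\cF$, and take its logarithmic derivative. We find that the coefficients of the negative powers of $p$ in $\tr(\chi-\tilde\chi)$ are derivatives of elements of $\cF$. This proves (\ref{inv}).

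\emph{5. Evaluation of the invariants.}
Put $J=K+L$, which is invertible by regularity. Then
\begin{gather*}
F'_{11}=4z^{-2}C_1J^{-1}B_1+O(z^{-3}),\qquad F'_{12}=2z^{-1}C_1J^{-1}B_2+O(z^{-2}),\\
F'_{21}=2z^{-1}C_2J^{-1}B_1+O(z^{-2}),\qquad F_{22}'=O(z^{-1}).
\end{gather*}
Equations (\ref{d3}) and (\ref{d4}) give $B_1a+B_2b^\dag=-JB_1$ and $aC_1+bC_2=-C_1J$. Therefore $\langle\tr V^0F'\rangle=-4\tr(aC_1B_1)$, and
\[\langle\tr V\rangle=2|b|^2,\qquad \langle\tr V^2\rangle=2|b|^4-4a_0\,b^\dag ab-16\tr(aC_1B_1).\]
For $\tilde V$ the same formulae hold without the last term. So (\ref{inv}) gives $|\tilde b|=|b|$ and
\[a_0\,b^\dag ab+4\tr(aC_1B_1)=\tilde a_0\,\tilde b^\dag\tilde a\tilde b\le a_0|b|^2\max_{i\geq1}a_i.\]
This contradicts (\ref{ineq}).
\end{proof}

\section{Discussion}

For superpotentials with apparent poles, the shape invariance condition reduces to the algebraic system (\ref{d1})--(\ref{d4}), and the dependence on $x$ is always elementary. In particular the energies are at most quadratic in the quantum number, whatever the size of the matrices and the number of poles. In the matrix case this system has solutions, as simple as (\ref{ex}), which cannot be reached by Darboux transformations of conventional potentials.

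When $Q$ is scalar, as in \cite{NK1}, the determining equations take a familiar form. Let $Q=\tan x$, $\mu=0$ and $x_0=0$. Then (\ref{d2}) says that $K=K_1+K_2$ with $[L,K_1]=K_1$ and $[L,K_2]=-K_2$. The other equations become
\[L-2[K_1,K_2]=BC,\qquad LB=-BP,\qquad CL=-PC.\]
These are the equations of Nakajima's quiver varieties of type $A$ \cite{Nak}, graded by the eigenvalues of $L$.

Three problems are not solved here. The first is the classification of superpotentials whose energies have poles in $k$. By Theorem \ref{T2}, for $\nu\ne0$ and $\det Q'\not\equiv0$ they exist only over resonant backgrounds. The second is the description of nonapparent poles when $\det Q'\equiv0$. The third is whether the number of solutions obtained in Section \ref{sol}, which we have proved to be a lower bound, is exact for a generic background.

\end{document}
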